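# Globally Optimal Energy Efficiency in MIMO Overlay and Underlay Spectrum Sharing

Claude

*Autonomous unpublished manuscript*

*Abstract*—We maximize the energy efficiency of a MIMO secondary link subject to a rate guarantee for a primary link. Zappone, Matthiesen and Jorswieck solved the underlay problem for a single-antenna primary receiver, and obtained first-order optimality for the overlay problem. We solve their overlay problem globally. Its optimum is given in closed form up to two scalars, and an $\varepsilon$-solution can be computed in time polynomial in the input length and in $\log(1/\varepsilon)$. The polynomial bound extends to a primary transmitter that is active in both relaying phases. In both protocols, it also extends to MIMO primary links with any fixed number of streams and receive antennas. If the number of primary receive antennas is unrestricted, the overlay problem is NP-hard.

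## I. Introduction

Spectrum sharing lets a wireless network carry more traffic in the same band, and the number of bits delivered per Joule measures whether it does so at an acceptable energy cost. In cognitive radio and device-to-device (D2D) systems, a secondary link may use the band as long as the primary link keeps its rate. In the underlay protocol, the secondary transmitter achieves this by limiting its interference. In the overlay protocol, it also relays the primary signal. The relayed signal then interferes with the secondary data, so that the secondary rate is no longer concave.

### A. Related literature

The starting point of this work is [1], which considers a MISO primary link and a MIMO secondary link. The underlay problem is solved there to global optimality, through a reformulation that requires a single-antenna primary receiver. For the overlay problem, [1] gives a first-order optimal algorithm and a heuristic with a fixed relay direction. The primary transmitter is kept silent in the second phase, as the problem is otherwise considered intractable.

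Underlay transmission under convex interference constraints is treated in [2], and non-convex primary rate constraints are considered in [3]. For a related overlay power minimization problem, [4] shows that the relay matrices have unit rank. Overlay designs for SIMO and MISO secondary links are obtained in [5] by searching over a few scalars. General global methods [6], [7] have exponential worst-case complexity in the number of variables, and many multi-user rate problems are NP-hard [8]. To our knowledge, no polynomial-time global method was known for the overlay problem of [1].

Our analysis uses the reverse-link covariance from the theory of polite water-filling [9], [10]. In that theory, the water-filling depends on interference covariances that are themselves unknown. The new step here is to eliminate them, which leaves a number of unknowns independent of the secondary array sizes.

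### B. Novelty and contributions

1) Every nontrivial optimum of the overlay problem of [1] is given explicitly in terms of two scalars (Proposition 1).

2) The overlay problem is solved globally in polynomial time. This holds for a primary link with any fixed number of streams and receive antennas, which may transmit in both phases (Proposition 2).

3) The polynomial-time solution of the underlay problem is extended to the same MIMO primary links (Proposition 3).

4) Both overlay algorithms of [1] can lose an unbounded factor (Proposition 4).

5) The overlay problem is NP-hard when the number of primary receive antennas is part of the input, even for one primary stream (Proposition 5).

Section II describes the model. Sections III and IV treat the two protocols, Section V contains the negative results, and Section VI concludes. The longer proofs are in the appendices.

*Notation:* $|\cdot|$ is the modulus or the determinant, $\|\cdot\|$ the Euclidean or spectral norm, and $t_+=\max\{t,0\}$. Scalar functions act on matrices through their eigenvalues. Let $\psi(t)=1-1/t$ for $t>1$ and $\psi(t)=0$ otherwise. For Hermitian $\Gamma$ and $C\succ0$, define
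$$\mathrm{WF}(\Gamma,C)=C^{-1/2}\psi(C^{-1/2}\Gamma C^{-1/2})C^{-1/2}=\psi(C^{-1}\Gamma)C^{-1}.$$
By classical water-filling, $\mathrm{WF}(H^HZ^{-1}H,C)$ is the unique maximizer of $\ln|Z+HBH^H|-\mathrm{tr}(CB)$ over $B\succeq0$.

## II. System Model

The secondary link has the $N_R\times N_T$ channel $H$. The primary receiver has $m$ antennas and hears the secondary transmitter through $F^H$. The primary transmitter sends $r$ unit-power Gaussian symbols $s$ with fixed precoders, which we absorb into the channels. All noises are independent, white and of unit power. Rates are in nats, and constant prefactors are dropped.

If the secondary transmit covariance is $K$, we set $p=\mathrm{tr}K$ and $\mathrm{EE}=R_2/(\alpha p+P_c)$, with $\alpha,P_c>0$.

### A. Overlay operation

In the first phase, the primary receiver observes $D_1s+n_1$ and the secondary transmitter observes $y_{st}=Gs+n_{st}$. In the second phase, the latter sends $x_2=Ay_{st}+B^{1/2}s_2$, and the two receivers observe
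$$Ds+F^Hx_2+n_1',\qquad Js+Hx_2+n_2 .$$
With $M=I+GG^H$, we have $K=AMA^H+B$. Treating interference as noise gives
$$R_1=\ln\left|I+D_1^HD_1+(D+\Xi)^HZ_1^{-1}(D+\Xi)\right|,\qquad R_2=\ln|Z+HBH^H|-\ln|Z|,\tag{1}$$
where
$$\Xi=F^HAG,\qquad Z_1=I+F^HKF-\Xi\Xi^H=I+F^H(AA^H+B)F,$$
$$Z=I+(J+HAG)(J+HAG)^H+HAA^HH^H.$$
The model of [1] is the case $m=r=1$, $D=0$, $J=0$. We call it the *basic model* and write $F=h$, $G=g$.

### B. Underlay operation

Only the second phase is present, and $x_2$ is the sum of two independent layers with covariances $K_1$ and $K_2$. As in [1], the secondary receiver decodes the first layer, then the primary message, and then the second layer. With $K=K_1+K_2$, $f_0(K)=\ln|I+HKH^H|$, $f_1(K)=\ln|I+JJ^H+HKH^H|$ and $R_{1,2}=f_1-f_0$, the rates are
$$R_1=\ln\left|I+D^H(I+F^HKF)^{-1}D\right|,\qquad R_2=f_1(K)-R_{1,2}(K_2).\tag{2}$$

**Remark 1.** Complexity is measured in bit operations. The channels, $\alpha$, $P_c$, the power budget $P$, and the targets $e^{R_1^\star}$ and $R_2^\star$ are rational, with total length $L$. An *$\varepsilon$-solution* has positive semidefinite covariances, violates each rate or power constraint by at most $\varepsilon$, and has an EE of at least the optimum minus $\varepsilon$. To *solve* a problem is to return an $\varepsilon$-solution or to report correctly that the problem is infeasible.

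## III. Resource Allocation in Overlay Systems

### A. Problem formulation

The overlay problem is
$$\max_{A,\;B\succeq0}\ \mathrm{EE}\quad\text{s.t.}\quad R_1\ge R_1^\star,\quad R_2\ge R_2^\star,\quad p\le P.\tag{3}$$
In the basic model, this is Problem (29) of [1].

Suppose that $r=1$, $D=0$ and $J=0$. Relaying is needed when $c=e^{R_1^\star}-1-\|D_1\|^2>0$, and feasibility then requires $c<\|g\|^2$. Replacing $A$ by $Agg^H/\|g\|^2$ preserves $Ag$ and does not increase $AA^H$. We may therefore take
$$A=\frac{xg^H}{\|g\|\sqrt{1+\|g\|^2}},\qquad K=xx^H+B,\qquad Z=I+Hxx^HH^H.\tag{4}$$
The primary constraint then holds if and only if $h=Fu$ satisfies
$$|h^Hx|^2\ge\gamma(1+h^HBh),\qquad \gamma=\frac{c(1+\|g\|^2)}{\|g\|^2-c},\tag{5}$$
for some unit-norm receive filter $u$.

For $m=1$, replacing $xx^H$ by an arbitrary $X\succeq0$ gives formulation (36) of [1]. The two formulations are equivalent, because $x=Xh/\sqrt{h^HXh}$ satisfies $xx^H\preceq X$ and $|h^Hx|^2=h^HXh$.

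### B. Structure of the optimum

The following lemma holds in the general model. Let $Z_0=I+J(I+G^HG)^{-1}J^H$.

**Lemma 1.** *Let $C\succ0$ and $Q\in\mathbb C^{N_T\times r}$. Suppose that $(A,B)$ fulfills the first-order conditions for maximizing*
$$R_2-\mathrm{tr}(CK)+2\Re\,\mathrm{tr}(Q^HAG)\tag{6}$$
*over $A$ and $B\succeq0$. Set $W=Z^{-1}-(Z+HBH^H)^{-1}$ and $E=J+HC^{-1}Q$. Then there is an $r\times r$ matrix $0\preceq T\preceq I$ such that*
$$W=\mathrm{WF}\left(HC^{-1}H^H-ETE^H,\;Z_0\right),\tag{7a}$$
$$A=(C+H^HWH)^{-1}(Q-H^HWJ)G^HM^{-1},\tag{7b}$$
$$B=C^{-1}-(C+H^HWH)^{-1}.\tag{7c}$$

*Proof:* See Appendix B. ∎

**Proposition 1.** *Consider the basic model with $c>0$, and assume that (3) is feasible with a positive optimal value. For every optimal $(A,B)$ there are $\ell,\tau>0$ such that, with*
$$S=\ell\,\psi\!\left(\ell H(I-\tau hh^H)H^H\right),\qquad U=I+H^HSH,\qquad q=\frac{\gamma}{h^HU^{-1}h},$$
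*the matrix $A$ has the form (4) and, up to a phase of $x$,*
$$B=\ell\left[(I+qhh^H)^{-1}-(U+qhh^H)^{-1}\right],\qquad x=\sqrt{\gamma(1+h^HBh)}\;\frac{U^{-1}h}{h^HU^{-1}h}.\tag{8}$$

*Proof:* The primary constraint reads $\phi(A)-h^HBh\ge1$, where
$$\phi(A)=(1+1/c)|h^HAg|^2-h^HAMA^Hh.$$
An optimal pair maximizes $R_2$ subject to this constraint and to using no more than its own power. Since $B\ne0$, the admissible direction $(sA,-B)$ strictly improves both constraints for small $s>0$. Hence multipliers exist [11]: for some $\lambda,\mu\ge0$, the pair fulfills the first-order conditions for $R_2-\lambda p+\mu(\phi(A)-h^HBh)$.

Differentiating along $(\sqrt t A,tB)$ at $t=1$ gives
$$\lambda p=\mathrm{tr}W+\mu(\phi(A)-h^HBh).$$
Since $R_2>0$, we have $W\neq0$, and so $\lambda>0$. Lemma 1 thus applies with $C=\lambda I+\mu hh^H$, $Q=\mu(1+1/c)(h^HAg)h$ and $Z_0=I$.

Put $\ell=1/\lambda$, $q=\mu/\lambda$, $S=\ell W$ and $U=I+H^HSH$. Then (7c) is the formula for $B$. With $t=h^HU^{-1}h$, (7b) becomes
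$$A=\frac{q(1+1/c)\,h^HAg}{(1+qt)(1+\|g\|^2)}\;U^{-1}hg^H .$$
Feasibility requires $h^HAg\neq0$. So $q>0$, and the primary constraint is tight, which determines $x$ up to a phase. Multiplying by $h^H$ on the left and $g$ on the right gives $1+qt=qt(1+1/\gamma)$, that is, $q=\gamma/t$.

Finally, $C^{-1}=\ell\,(I-qhh^H/(1+q\|h\|^2))$, the vector $E$ is a multiple of $Hh$, and $T\ge0$. The first argument in (7a) therefore equals $\ell H(I-\tau hh^H)H^H$ for some $\tau>0$. ∎

Every $(\ell,\tau)$ in (8) meets the primary target with equality. The problem of [1] is thus a search over a water level and one further scalar, for any number of secondary antennas.

### C. Resource allocation algorithm

A grid search would cost a power of $1/\varepsilon$. To avoid this, we replace $\psi$ by a rational function and search algebraically.

For $\delta>0$, let $\Theta$ be the set of $\theta=(\lambda,\Lambda,\beta,T)$, with $\Lambda\in\mathbb C^{m\times m}$ and $\beta\in\mathbb C^{m\times r}$, such that
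$$\delta\le\lambda\le3/\delta,\qquad 0\preceq\Lambda\preceq(2/\delta)I,\qquad \|\beta\|_F\le1/\delta,\qquad 0\preceq T\preceq I.$$
Its real dimension is $(m+r)^2+1$.

Define $(A(\theta),B(\theta))$ by (7), with $C=\lambda I+F\Lambda F^H$, $Q=F\beta$, and $\psi$ replaced by the rational approximation $\psi_k\ge0$ of Appendix A. Then $B(\theta)\succeq0$, and $p$, $e^{R_1}$ and $e^{R_2}$ are rational functions of $\theta$.

Let $\bar\varrho$ be an integer of size $\mathrm{poly}(L)$ that exceeds $N_R\ln(1+\|H\|^2(P+1))$. For a tolerance $\varepsilon_1$, let $\mathcal E$ be a Taylor polynomial with $e^\varrho-\varepsilon_1\le\mathcal E(\varrho)\le e^\varrho$ on $[0,\bar\varrho]$. Denote by $\mathcal S(\eta)$ the following system in $(\theta,\varrho)\in\Theta\times[0,\bar\varrho]$:
$$p\le P+\varepsilon_1,\quad e^{R_1}\ge(1-\varepsilon_1)e^{R_1^\star},\quad \mathcal E(\varrho)\le e^{R_2},\quad \varrho\ge R_2^\star-\varepsilon_1,\quad \varrho\ge\eta(\alpha p+P_c).$$

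**Algorithm 1** (Global EE maximization for overlay communications)

1. Choose $\varepsilon_1$, $\delta$ and $k$ as in Appendix C.
2. If $\mathcal S(0)$ has no solution, report infeasibility.
3. By bisection on $[0,\bar\varrho/P_c]$, find to within $\varepsilon_1$ the largest $\eta$ for which $\mathcal S(\eta)$ has a solution.
4. Return $(A(\theta),B(\theta))$ for such a solution.

**Proposition 2.** *Algorithm 1 solves (3) in $(L+\log(1/\varepsilon))^{O((m+r)^2)}$ bit operations. In particular, the overlay problem of [1] is globally solvable in polynomial time.*

*Proof:* See Appendix C. ∎

**Remark 2.** In the basic model, the primary and power constraints can be met exactly, because they are linear in $(X,B)$. If $P=\gamma/\|h\|^2$, feasibility forces $B=0$. If $P$ is larger, some point with $B=0$ and $X\propto hh^H$ has slack at least $2^{-\mathrm{poly}(L)}$ in both. Mixing it into the output with weight $2^{\mathrm{poly}(L)}\varepsilon$ removes both violations, and changes $R_2$ and EE by at most $2^{\mathrm{poly}(L)}\varepsilon$.

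## IV. Resource Allocation in Underlay Systems

### A. Problem formulation

With the rates (2), we maximize EE over $K_1,K_2\succeq0$, subject to the three constraints in (3) and to $R_{1,2}(K_2)\ge R_1^\star$. If $R_{1,2}(0)<R_1^\star$, the primary message cannot be decoded at the secondary receiver, and the last constraint is replaced by $K_2=0$. For $m=r=1$, this is Problem (15) of [1]. For $m>1$, the primary constraint is in general non-convex.

### B. Resource allocation algorithm

**Proposition 3.** *The underlay problem can be solved in $(L+\log(1/\varepsilon))^{O((m+r)^2)}$ bit operations.*

*Proof:* We first optimize the split for fixed $K$. The function $R_{1,2}$ is matrix-decreasing. If $R_{1,2}(0)\ge R_1^\star$, the smallest admissible value of $R_{1,2}(K_2)$ is therefore $\max\{R_1^\star,R_{1,2}(K)\}$. It is attained at a multiple of $K$, which bisection finds; this scaling argument is the one used in [1]. Including the case $K_2=0$, the best rate is
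$$R_2(K)=\min\{f_0(K),\,f_1(K)-\bar R\},\qquad \bar R=\min\{R_1^\star,R_{1,2}(0)\}.$$

Now apply Step 1 of Appendix C, with $K$ as the variable and $\Xi=0$. At the penalized maximizer, there is $t\in[0,1]$ for which $K$ fulfills the first-order conditions of $(1-t)f_0+tf_1-\mathrm{tr}(CK)$. Here $C=\lambda I+F\Lambda F^H$, with $\lambda$ and $\Lambda$ bounded as in $\Theta$.

Put $N=I+HKH^H$ and $T=t\,(I+(1-t)J^HN^{-1}J)^{-1}$. Then $0\preceq T\preceq I$, and the matrix inversion lemma gives
$$(1-t)N^{-1}+t(N+JJ^H)^{-1}=(N+JTJ^H)^{-1}.$$
The first-order conditions are thus those of water-filling against the noise $I+JTJ^H$, so
$$K=\mathrm{WF}\left(H^H(I+JTJ^H)^{-1}H,\;C\right).$$
Steps 2 and 3 of Appendix C apply to this family in place of (7). The condition $\mathcal E(\varrho)\le e^{R_2}$ becomes two rational inequalities, one for each term of the minimum. ∎

## V. Local Optima and Computational Complexity

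### A. Local optima

**Proposition 4.** *There is a family of instances of the basic model, with $N_T=2$ and $N_R=1$, whose optimal EE is unbounded, while:*

*(i) formulation (36) of [1] has a local maximizer with $\mathrm{EE}<6$;*

*(ii) every feasible point with $X\propto hh^H$, as in Algorithm 3 of [1], has $\mathrm{EE}<9$.*

*Proof:* Take $H=(a,0)$ with $a\ge1$, $h=(1,1/20)^T$, $\gamma=\alpha=P_c=1$, $P=801$ and $R_2^\star=0$. Then
$$R_2=\ln\left(1+\frac{a^2B_{11}}{1+a^2X_{11}}\right).$$
The point $X=\mathrm{diag}(0,800)$, $B=\mathrm{diag}(1,0)$ is feasible. Its EE is $\ln(1+a^2)/802$, which is unbounded in $a$.

A feasible point with $p\le100$ has $1\le\sqrt{h^HXh}\le\sqrt{X_{11}}+1/2$. Hence $X_{11}\ge1/4$ and $R_2\le\ln401<6$. At $p=100$ this gives $\mathrm{EE}<0.06$, whereas the feasible point $X=\mathrm{diag}(2,0)$, $B=\mathrm{diag}(1,0)$ has $\mathrm{EE}\ge\frac14\ln\frac43>0.07$. The maximum over $p\le100$ is therefore attained at some $p<100$, which proves (i).

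If $X\propto hh^H$ is feasible, then $X_{11}\ge\|h\|^{-4}>1/4$. So $R_2\le\ln3205<9$, which proves (ii). ∎

A local maximizer also maximizes any pseudo-concave lower bound that is tight at that point. Algorithm 2 of [1] can therefore stop at the point in (i).

### B. Computational complexity

The running time in Proposition 2 cannot be made polynomial in $m$, unless P = NP.

**Proposition 5.** *If $m$ is part of the input, then solving (3) in time polynomial in $L$ and $\log(1/\varepsilon)$ implies P = NP. This holds even for $r=1$, $D_1=D=0$, $J=0$ and $R_2^\star=0$.*

*Proof:* See Appendix D. ∎

## VI. Conclusions

The overlay problem of [1] has a two-parameter water-filling solution and can be solved globally in polynomial time. Both protocols remain polynomial for a MIMO primary link with a fixed number of streams and receive antennas, while the overlay problem is NP-hard without this restriction.

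Algorithm 1 establishes a complexity bound. Its exponent is large, and we have not tested it numerically; for the basic model, the formulas of Proposition 1 are the natural basis for an implementation. The hardness proof uses an exponentially small $\varepsilon$, so it does not exclude a running time polynomial in $L$ and $1/\varepsilon$.

## Appendix A: Two Tools

The first tool is a theorem of real algebraic geometry [12]. Consider $s$ polynomial inequalities in $d$ real variables, of degree at most $n$ and with coefficients of length at most $b$. Their solvability can be decided in $(sn)^{O(d)}\mathrm{poly}(b)$ bit operations. A solution with algebraic coordinates can be computed within the same bound. Rational functions can be evaluated at this solution to any precision, at a cost polynomial in the size of the data and the number of digits.

The second tool is a dyadic form of Newman's approximation [13].

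**Lemma 2.** *For integers $k,\Upsilon\ge1$, there is a rational function $\psi_k$ of degree $O(k^2)$, computable in time $\mathrm{poly}(k,\log\Upsilon)$, such that $0\le\psi_k-\psi\le(\Upsilon+1)2^{1-k}$ on $[-\Upsilon,\Upsilon]$.*

*Proof:* Let $\pi(t)=\prod_{i=0}^k(t+2^{-i})^{2k}$ and
$$\sigma(t)=\frac{t\,\pi(t)}{\pi(t)+\pi(-t)}+2^{-k}.$$
The ratio $\pi(-t)/\pi(t)$ lies in $[0,1]$ for $t\in[0,1]$. For $t\ge2^{-k}$, one of its factors is at most $3^{-2k}$. Hence $0\le\sigma(t)-t_+\le2^{1-k}$ on $[-1,1]$.

Since $\psi(t)=(t-1)_+/(1+(t-1)_+)$, it suffices to replace $(t-1)_+$ by $(\Upsilon+1)\,\sigma\big((t-1)/(\Upsilon+1)\big)$ in this expression. ∎

## Appendix B: Proof of Lemma 1

*Step 1: the conditions in $B$.* This step is the reciprocity of [9], [10]. Let $\hat H=Z^{-1/2}HC^{-1/2}$. The first-order conditions in $B$ give $\hat B:=C^{1/2}BC^{1/2}=\psi(\hat H^H\hat H)$. The singular value decomposition of $\hat H$ and the identity $1+t\psi(t)=\max\{1,t\}$ yield
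$$\hat W:=Z^{1/2}WZ^{1/2}=\psi(\hat H\hat H^H),\qquad \hat B=I-(I+\hat H^H\hat W\hat H)^{-1}.$$
The second equality is (7c).

The same decomposition shows that $\hat H(I+\hat H^H\hat W\hat H)^{-1}\hat H^H\preceq I$, with equality on the range of $\hat W$. With $\Gamma=HC^{-1}H^H$, this says
$$(I+\Gamma W)^{-1}\Gamma\preceq Z,\qquad \left(Z-(I+\Gamma W)^{-1}\Gamma\right)W=0.\tag{9}$$

*Step 2: the conditions in $A$.* For fixed $B$, we have $dR_2=-\mathrm{tr}(W\,dZ)$. Stationarity of (6) in $A$ therefore reads
$$(C+H^HWH)AM=(Q-H^HWJ)G^H,$$
which is (7b). Put
$$V=J+H(C+H^HWH)^{-1}(Q-H^HWJ).$$
Then $(I+\Gamma W)V=E$ and $HAM+JG^H=VG^H$. Completing the square in $Z$ gives
$$Z=Z_0+(HAM+JG^H)M^{-1}(HAM+JG^H)^H=Z_0+YY^H,$$
where $Y=V\Sigma^{1/2}$ and $\Sigma=G^HM^{-1}G\preceq I$.

*Step 3: elimination of $Y$.* Let $\tilde E=E\Sigma^{1/2}=(I+\Gamma W)Y$, and set
$$\Phi=\tilde E^HWY=Y^H(W+W\Gamma W)Y\succeq0,\qquad \Omega=(I+\Gamma W)^{-1}\Gamma-YY^H.$$
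The matrix $\Omega$ is Hermitian, and (9) gives $\Omega\preceq Z_0$ and $W\Omega=WZ_0$. Since $\tilde E^HW(I+\Gamma W)^{-1}=Y^HW$, we find
$$(I+\Gamma W)\Omega=\Gamma-\tilde EY^H,\qquad \tilde E^HW\Omega=\tilde E^H-(I+\Phi)Y^H.$$
Define $T=\Sigma^{1/2}(I+\Phi)^{-1}\Sigma^{1/2}$, so that $0\preceq T\preceq I$, and let $\Gamma'=\Gamma-ETE^H$. Subtract $\tilde E(I+\Phi)^{-1}$ times the second identity from the first. The terms in $Y$ cancel, leaving $(I+\Gamma'W)\Omega=\Gamma'$. Hence $\Omega=\Gamma'(I-WZ_0)$.

Now put $\Omega_0=Z_0^{-1/2}\Omega Z_0^{-1/2}$, $\Gamma_0=Z_0^{-1/2}\Gamma'Z_0^{-1/2}$ and $W_0=Z_0^{1/2}WZ_0^{1/2}$. Then
$$\Omega_0=\Gamma_0(I-W_0)\preceq I,\qquad \Omega_0W_0=W_0,\qquad 0\preceq W_0\prec I,$$
where the last relation follows from $W\prec Z^{-1}\preceq Z_0^{-1}$.

As $\Omega_0$ is Hermitian, $\Gamma_0$ and $W_0$ commute. Let $t$ and $w$ be their eigenvalues on a common eigenvector. If $w=0$, then $t\le1$. If $w>0$, then $t(1-w)=1$, so $t>1$ and $w=1-1/t$. Thus $W_0=\psi(\Gamma_0)$, which is (7a). ∎

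## Appendix C: Proof of Proposition 2

Here $\Upsilon$ denotes a computable bound of the form $2^{\mathrm{poly}(L)}$, which may grow from line to line. On the set $p\le P+2$, the rates, $p$ and EE are $\Upsilon$-Lipschitz, because $Z,Z_1\succeq I$ and $P_c>0$. In Steps 1 and 2 we assume that (3) is feasible, and mark with an asterisk the quantities at an optimum.

*Step 1: a near-optimal point with bounded multipliers.* Consider the continuously differentiable penalty
$$\Pi=\|\Xi-\Xi^*\|_F^2+\left\|\big(F^H(K-K^*)F\big)_+\right\|_F^2+(p-p^*)_+^2,$$
and maximize $R_2-\delta p-\Pi/\delta$ over $A$ and $B\succeq0$. The maximum is attained, since $0\le R_2\le\|H\|^2p$. Comparing a maximizer with $(A^*,B^*)$ gives, for $\delta\le1$,
$$R_2\ge R_2(A^*,B^*)-\delta P,\qquad (p-P)_+^2\le\Pi\le\delta(\|H\|^2p+P).$$
For $\delta\le1/\Upsilon$, this forces $p\le P+1$, and then $\Pi\le\delta\Upsilon\le1$.

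It follows that $p\le p^*+\Upsilon\sqrt\delta$, $\|\Xi-\Xi^*\|\le\Upsilon\sqrt\delta$ and $Z_1\preceq Z_1^*+\Upsilon\sqrt\delta\,I$. Since $R_1$ is decreasing in $Z_1$, the maximizer is an $\Upsilon\sqrt\delta$-solution.

Its first-order conditions are those of (6), with $C=\lambda I+F\Lambda F^H$, $Q=F\beta$ and
$$\lambda=\delta+\tfrac2\delta(p-p^*)_+,\qquad \Lambda=\tfrac2\delta\big(F^H(K-K^*)F\big)_+,\qquad \beta=\tfrac1\delta(\Xi^*-\Xi).$$
By Lemma 1 and $\Pi\le1$, the maximizer is given by (7) for some $\theta\in\Theta$.

*Step 2: rational approximation.* On $\Theta$ we have $C\succeq\delta I$, so the eigenvalues to which $\psi$ is applied have modulus at most $\Upsilon\delta^{-4}$. Apply Lemma 2 on this range.

The map from $W\succeq0$ to $(A,B)$ in (7b)–(7c) has Lipschitz constant at most $\Upsilon\delta^{-O(1)}$ on the bounded set in question. Some $k=O(\log(\Upsilon/\delta))$ therefore changes $(A,B)$ by at most $\delta$. With $\delta=(\varepsilon_1/\Upsilon)^2$, the family $(A(\theta),B(\theta))$ contains an $\varepsilon_1$-solution.

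*Step 3: the search.* Taking $\varrho=R_2$ at that point shows that $\mathcal S(\max\{0,\mathrm{EE}^*-\varepsilon_1\})$ is solvable. In particular, a report of infeasibility is correct.

Conversely, every solution of $\mathcal S(\eta)$ has $R_2\ge\varrho-\varepsilon_1$. For $\varepsilon_1\le1/2$, it thus violates each constraint by at most $2\varepsilon_1$, and it has $\mathrm{EE}\ge\eta-\varepsilon_1/P_c$. With $\varepsilon_1=\varepsilon\min\{1,P_c\}/8$, the output is an $\varepsilon/2$-solution. Rounding it, and adding a small multiple of $I$ to $B$, gives a rational $\varepsilon$-solution.

It remains to count operations. The integer $k$ and the degree of $\mathcal E$ are polynomial in $L+\log(1/\varepsilon)$. Write the matrix inverses through adjugates and clear the denominators, which do not vanish on $\Theta$. Then $\mathcal S(\eta)$ is a system of polynomial inequalities in $(m+r)^2+2$ variables, with degrees and coefficient lengths polynomial in $L+\log(1/\varepsilon)$. It can be formed, and solved by Appendix A, within the claimed bound. The bisection takes polynomially many steps. ∎

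## Appendix D: Proof of Proposition 5

We reduce from the NP-complete problem PARTITION [14]: given positive integers $w_1,\dots,w_k$, decide whether $\sum_i\pm w_i=0$ for some choice of signs.

*Step 1: a quartic problem.* Let $n=2k+1$. Let $\mathcal Z\subset\mathbb C^n$ be the nonzero subspace of vectors with coordinates $z_0,z_i,z_i'$ $(1\le i\le k)$ that satisfy
$$z_0+z_i+z_i'=0\quad(1\le i\le k),\qquad \sum_iw_i(z_i-z_i')=0.$$
For a unit vector $z$, the quantity $\|z\|_4^4-1/n$ is the sum of the squared deviations of the squared moduli from $1/n$. If a partition exists, choosing $z_i/z_0=e^{\pm2\pi\mathrm i/3}$ gives a unit vector of $\mathcal Z$ with $\|z\|_4^4=1/n$.

Conversely, put $\zeta=1/(64\sum_i w_i)$ and $\Delta=(\zeta/n)^2$. Suppose that a unit $z\in\mathcal Z$ has $\|z\|_4^4\le1/n+\Delta$. Then all its squared moduli lie within $\zeta/n$ of $1/n$. With $\omega_i=(z_i-z_i')/z_0$, both numbers $|(-1\pm\omega_i)/2|^2$ lie within $4\zeta$ of $1$. Their sum and difference give
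$$\big||\omega_i|^2-3\big|\le16\zeta,\qquad |\Re\omega_i|\le8\zeta.$$
So $|\Im\omega_i|$ lies within $10\zeta$ of $\sqrt3$. As $\sum_i w_i\Im\omega_i=0$, the signs of the $\Im\omega_i$ form a partition.

*Step 2: a spectral expansion.* Relabel the coordinates of $z$ as $1,\dots,n$. Let $\nu=8/\Delta$, $a_i=\nu^{2i}$, $b_i=\nu^{2i+1}$ and
$$\Sigma=\mathrm{diag}(a_1,\dots,a_n,-b_1,\dots,-b_n),\qquad \mathcal V=\{(z,z):z\in\mathcal Z\}.$$
From now on, $O(\cdot)$ hides factors bounded by a fixed power of $\Upsilon=n\nu^{2n+1}$.

For a unit vector $v=(z,z)/\sqrt2\in\mathcal V$, let $B_t=(\Sigma-tvv^H)_+$. The eigenvalues of $\Sigma$ have modulus at least $1$. By the resolvent integral, $B_t$ extends analytically to $|t|\le1/2$ with norm $O(1)$.

Its derivative at $0$ is the entrywise product of $-vv^H$ with the divided differences of $t_+$ [15]. These equal $1$ between positive eigenvalues, $0$ between negative ones, and $a_i/(a_i+b_j)$ between $a_i$ and $-b_j$. Since $\frac{d}{dt}\frac12\mathrm{tr}B_t^2=-v^HB_tv$, we obtain
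$$\mathrm{tr}B_{2\rho}=\mathrm{tr}\Sigma_+-\rho+O(\rho^2),\tag{10}$$
$$\tfrac12\mathrm{tr}B_{2\rho}^2=\tfrac12\mathrm{tr}\Sigma_+^2-2\rho\,v^H\Sigma_+v+2\rho^2\chi(v)+O(\rho^3),\tag{11}$$
where
$$\chi(v)=\frac14+\frac12\sum_{i,j}\frac{a_i}{a_i+b_j}|z_i|^2|z_j|^2 .$$
The ratio $a_i/(a_i+b_j)$ is within $1/\nu$ of $1$ for $i>j$, and within $1/\nu$ of $0$ otherwise. Hence $\chi(v)$ is within $1/(2\nu)$ of $\frac12-\frac14\|z\|_4^4$. By Step 1, $\max_v\chi(v)$ separates the two answers to PARTITION by a known gap of width $\Delta/8$.

*Step 3: the instance.* Let $\rho=\Upsilon^{-C_0}$ for a sufficiently large absolute integer $C_0$, and let $\delta=\rho^3$. Take $m=N_T=N_R=2n$, and let $\Pi_{\mathcal V}$ be the orthogonal projector onto $\mathcal V$. Set
$$H=I+\tfrac\delta2\Sigma,\qquad F=(I+\delta\Sigma_+)\Pi_{\mathcal V},\qquad \gamma=\delta\rho,\qquad P=\delta\,\mathrm{tr}\Sigma_+ .$$
This value of $\gamma$ is obtained with $\|g\|=1$ and $c=\gamma/(2+\gamma)$. Finally, set $\alpha=1$, $P_c=1/\delta$ and $\varepsilon=\delta^4$. All data are rational and of polynomial length.

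We use the form (4)–(5). Since $B$ and $xx^H$ are $O(\delta)$,
$$R_2=\mathrm{tr}B+\delta\,\mathrm{tr}(\Sigma B)-\tfrac12\mathrm{tr}B^2-x^HBx+O(\delta^3).\tag{12}$$
Scaling up $h$ only helps in (5). We may thus assume that $h=(I+\delta\Sigma_+)v$ for a unit $v\in\mathcal V$. By (5), the component of $x$ along $h$ has squared norm at least
$$\xi=\frac{\gamma(1+h^HBh)}{\|h\|^2}=\gamma\left(1+v^HBv-2\delta\,v^H\Sigma_+v\right)+O(\delta^3).$$
Put $s=\|x\|^2-\xi\ge0$. Up to a phase, $x$ lies within $\sqrt s$ of $\sqrt\xi\,h/\|h\|=\sqrt\gamma\,v+O(\delta^{3/2})$. Consequently,
$$x^HBx\ge\gamma v^HBv-O(\delta^{3/2})\sqrt s-O(\delta^3)\ge\gamma v^HBv-s-O(\delta^3).$$
Insert this bound and $\mathrm{tr}B\le P-\xi-s$ into (12):
$$R_2\le P-\gamma+2\delta^2\rho\,v^H\Sigma_+v+\left[\delta\,\mathrm{tr}\big((\Sigma-2\rho vv^H)B\big)-\tfrac12\mathrm{tr}B^2\right]+O(\delta^3).$$
The bracket is at most $\frac12\delta^2\mathrm{tr}B_{2\rho}^2$. By (11),
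$$R_2\le P-\gamma+\delta^2\left(\tfrac12\mathrm{tr}\Sigma_+^2+2\rho^2\chi(v)+O(\rho^3)\right).\tag{13}$$
The same bound holds for $\varepsilon$-solutions, for which $P$ and $\gamma$ change by only $O(\delta^4)$.

Conversely, fix any unit $v\in\mathcal V$. Take $x=\sqrt\xi\,h/\|h\|$ and $B=\kappa\delta B_{2\rho}$, with $\kappa$ chosen so that $p=P$. By (10), $\kappa=1+O(\rho^2)$. This point is feasible. It loses only $O(\delta^2\rho^4)$ in the bracket and $O(\delta^3)$ in the other inequalities, so it attains (13) up to the error term.

Finally, $P_c\,\mathrm{EE}=R_2+O(\delta^3)$ and $P_c\varepsilon=\delta^3$. The EE of any $\varepsilon$-solution therefore determines $\max_v\chi(v)$ to within $O(\rho)$. For large $C_0$ this error is below $\Delta/32$, which decides PARTITION. ∎
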